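\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Galois module structure of power classes]{Galois module structure of power classes for all Galois groups of tame representation type}
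\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $p^m>1$ a prime power. We prove that the modules $K^\times/K^{\times p^m}$, for $K/F$ ranging over all Galois extensions with group $G$, involve only finitely many indecomposable types if and only if the Sylow $p$-subgroups of $G$ are cyclic, dihedral, semidihedral or generalized quaternion. For these groups the module is the direct sum of one summand with a bounded number of generators and of reductions of lattices from a finite list, which depends on neither $K$ nor $m$. For every other group it need not even be a direct sum of finite modules. The main work lies in the semidihedral and quaternion cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Let $K/F$ be a Galois extension with finite group $G$, let $p$ be a prime, and put $J_m(K)=K^\times/K^{\times p^m}$. In the presence of enough roots of unity, the submodules of $J_m(K)$ correspond to the abelian extensions of $K$ of exponent dividing $p^m$ that are Galois over $F$. A restriction on this module which holds for all fields is therefore a restriction on absolute Galois groups.

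When $G$ is a cyclic $p$-group the structure is known. Following work of Borevi\v{c} and Faddeev on local fields, $J_1(K)$ was decomposed by Min\'a\v{c} and Swallow \cite{MS} and by Min\'a\v{c}, Schultz and Swallow \cite{MSS1}. The latter authors treated all $m$ in \cite{MSS2}.

Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS} settled the first noncyclic case. For the Klein $4$-group and $\operatorname{char}(K)\neq 2$, they showed that $K^\times/K^{\times 2}$ is a direct sum of modules drawn from nine indecomposable types, although $\F_2[G]$ has infinitely many. The multiplicities were computed in \cite{CMNSST}. For larger groups there are results over special fields, such as local fields \cite{Eimer} and fields whose maximal pro-$p$ Galois group is free \cite{HMNST}.

This raises the question of which groups behave like the Klein $4$-group over arbitrary fields. We answer it for all $G$, $p$ and $m$. The delicate groups are the semidihedral and quaternion ones. We know of no published finiteness theorem for these over arbitrary fields, even for square classes and $G=Q_8$.

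Our tools are the coflasque lattices introduced for the study of algebraic tori by Endo and Miyata \cite{EM1} and by Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Over dihedral groups these have short permutation resolutions, a fact which goes back to \cite{EM2,Arnold,Tambara} and which we reprove in the form we need. A quaternion subgroup contributes further pieces, and most of the paper is spent controlling how they are attached. (A related finiteness question for tori is the subject of Chistov's note \cite{Chistov}, which we have not been able to consult.)

\subsection{Statement of Main Results}

A $G$-module $M$ is \emph{coflasque} if it is torsion-free and $H^1(H,M)=0$ for every subgroup $H\le G$. We count the Klein $4$-group as dihedral and $Q_8$ as generalized quaternion. No assumption is made on the characteristic or on roots of unity.

\begin{theorem}\label{th:main}
Suppose that the Sylow $p$-subgroups of $G$ are cyclic, dihedral, semidihedral or generalized quaternion. Then there are only finitely many indecomposable coflasque $\Z_p[G]$-lattices $C_1,\dots,C_\nu$. Moreover there is a constant $c=c(G,p)$ such that for every Galois extension $K/F$ with group $G$ and every $m\ge1$,
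$$J_m(K)\simeq X\oplus Y_1\oplus\dots\oplus Y_\nu,$$
where
\begin{itemize}
\item $X$ is generated as an abelian group by at most $c$ elements; and
\item each $Y_i$ is a direct sum of copies of $C_i/p^mC_i$.
\end{itemize}
If $p=2$ and $G$ itself is dihedral, semidihedral or generalized quaternion of order $2^n\ge16$, then $\nu$ is at most $4^{n-1}+n$, $4^{n-1}+n-2$ or $4^{n-1}+n-4$, respectively.
\end{theorem}

The hypothesis on $G$ cannot be weakened.

\begin{theorem}\label{th:criterion}
For a finite group $G$, a prime $p$ and an integer $m\ge1$, the following are equivalent.
\begin{enumerate}
\item The Sylow $p$-subgroups of $G$ are cyclic, dihedral, semidihedral or generalized quaternion.
\item As $K/F$ ranges over all Galois extensions with group $G$, the finite indecomposable summands of $J_m(K)$ fall into finitely many isomorphism classes.
\item For every such extension, $J_m(K)$ is a direct sum of finite modules.
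\end{enumerate}
\end{theorem}

\begin{remark*}
By Bondarenko and Drozd \cite{BD}, condition (1) says exactly that $\overline{\F}_p[G]$ is not wild. So power classes have finite type precisely when the group algebra has finite or tame type. Every $C_i$ really occurs (Proposition \ref{prop:realize}). Unlike \cite{CMSS} and \cite{MSS2}, we bound the exceptional summand $X$ without listing its possible shapes.
\end{remark*}

\subsection{Outline of paper}

Section \ref{sec:primer} collects background on coflasque lattices. In Section \ref{sec:quaternion} we separate such a lattice into a part with a short permutation resolution and a part induced from quaternion subgroups. In Section \ref{sec:count} we show that the ways of joining these parts are governed by a string algebra without bands. Section \ref{sec:proof} passes from lattices to fields and proves Theorem \ref{th:main}. Section \ref{sec:realize} constructs fields with prescribed summands and proves Theorem \ref{th:criterion}.

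\section{A primer on coflasque lattices}\label{sec:primer}

Modules are written additively. Let $R$ be $\Z$, $\Z_p$ or $\Z_2[\omega]$, where $\omega$ is a primitive cube root of unity. A \emph{lattice} is an $R[G]$-module that is free of finite rank over $R$. When $R$ is complete, the Krull--Schmidt theorem holds for lattices. If in addition $G$ is a $p$-group, summands of permutation lattices are permutation lattices.

The class of coflasque modules contains the permutation modules. It is closed under summands, extensions, restriction, inflation and induction. Since $\Ext^1_{R[G]}(R[G/H],M)=H^1(H,M)$, we have
\begin{equation}\label{eq:ext}
\Ext^1_{R[G]}(P,M)=0\quad\text{for $P$ permutation and $M$ coflasque.}
\end{equation}
The following construction is standard; compare \cite{CTS}.

\begin{lemma}\label{le:hull}
Let $M$ be a torsion-free $R[G]$-module such that each $H^1(H,M)$ is generated by $h_H<\infty$ elements. Then there is an exact sequence $0\to M\to M'\to P\to0$ with $M'$ coflasque and $P=\bigoplus_HR[G/H]^{h_H}$.
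\end{lemma}

\begin{proof}
Take the extension whose components are the given generators. Each connecting map $P^H\to H^1(H,M)$ is then onto, and $H^1(H,P)=0$.
\end{proof}

For the rest of this section $R$ is complete of residue characteristic $p$ and $G$ is a $p$-group. We use the following form of a theorem of Endo and Miyata.

\begin{proposition}[{\cite[Theorem A]{TW}}]\label{prop:cyclic}
If $G$ is cyclic, every coflasque $R[G]$-lattice is a permutation lattice.
\end{proposition}

Let $\cE$ be the category of lattices whose restriction to every cyclic subgroup is a permutation lattice. It contains the coflasque lattices and is closed under extensions and duals. Put $\Xi=\coprod_DG/D$, with $D$ running over the cyclic subgroups, and embed $R$ diagonally in $R[\Xi]$.

\begin{lemma}\label{le:frobenius}
With the usual short exact sequences, $\cE$ is a Frobenius category. Its projective-injective objects are the sums of lattices $R[G/D]$ with $D$ cyclic.
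\end{lemma}

\begin{proof}
For $M\in\cE$ we have $\Ext^1(R[G/D],M)=H^1(D,M)=0$ and $\Ext^1(M,R[G/D])=H^1(D,M^*)=0$. The lattice $M\otimes R[\Xi]=\bigoplus_D\Ind_D^GM$ is a permutation lattice with cyclic stabilizers. The natural maps $M\to M\otimes R[\Xi]$ and $M\otimes R[\Xi]\to M$ split over every cyclic subgroup, since such a subgroup fixes a point of $\Xi$. Their cokernel and kernel therefore lie in $\cE$.
\end{proof}

Let $\cT$ be the quotient of $\cE$ by the maps that factor through a projective object. By \cite[Chapter I]{Happel} it is triangulated, with suspension $\Sigma M=M\otimes(R[\Xi]/R)$. Short exact sequences give triangles, and
$$\Hom_\cT(\Sigma^{-1}M,M')=\Ext^1_{R[G]}(M,M').$$
It is a Krull--Schmidt category whose indecomposables correspond bijectively to the nonprojective indecomposables of $\cE$.

\section{Separating the quaternion part of a coflasque lattice}\label{sec:quaternion}

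From here through Theorem \ref{th:count}, $R=\Z_2[\omega]$ and $k=R/2R=\F_4$. The group $G=\langle r,s\rangle$ has order $2^n$, the element $r$ has order $2^{n-1}$, and $Z=\langle z\rangle$ with $z=r^{2^{n-2}}$. Put $s_1=s$, $s_2=rs$ and $\cQ=\{j:s_j^2=z\}$. The three cases are as follows.
$$\begin{array}{l|c|c|c}
 & srs^{-1} & s^2 & \cQ\\ \hline
\text{dihedral, } n\ge3 & r^{-1} & 1 & \emptyset\\
\text{semidihedral, } n\ge4 & zr^{-1} & 1 & \{2\}\\
\text{quaternion, } n\ge4 & r^{-1} & z & \{1,2\}
\end{array}$$

The elements outside $\langle r\rangle$ form two conjugacy classes, $s_1\langle r^2\rangle$ and $s_2\langle r^2\rangle$. Hence there are $n+2$ classes of cyclic subgroups. Each proper noncyclic subgroup is conjugate to exactly one of
$$H_{j,t}=\langle r^{2^t},s_j\rangle\qquad(j=1,2;\ 1\le t\le \ell_j),$$
where $\ell_j=n-3$ for $j\in\cQ$ and $\ell_j=n-2$ otherwise. The normalizer of $H_{j,t}$ is $H_{j,t-1}$, where $H_{j,0}=G$. The group $W_j=H_{j,\ell_j}$ is quaternion of order $8$ if $j\in\cQ$, and a Klein $4$-group otherwise.

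We attach to $W_j$ a lattice $U_j$ on which $z$ acts as $-1$, and set $L_j=\Ind_{W_j}^GU_j$. For $j\notin\cQ$, take $U_j=R[W_j/\langle s_j\rangle]/R$. For $j\in\cQ$, the ring $R[W_j]/(1+z)$ is an order in the quaternion algebra $(-1,-1)$, which is split because $-1=\omega^2+\omega^4$. Let $U_j$ be its intersection with a minimal left ideal, and let $U_j'$ be the quotient of the order by $U_j$. Both are lattices of rank $2$.

Still for $j\in\cQ$, let $T_j^0$ be the kernel of $R[W_j]\to U_j'$, and put $T_j=\Ind_{W_j}^GT_j^0$. Every nontrivial subgroup of $W_j$ contains $z$, and so fixes no nonzero vector of $U_j'$. Hence $T_j^0$ and $T_j$ are coflasque. By construction there is an exact sequence
\begin{equation}\label{eq:T}
0\to R[G/Z]\to T_j\to L_j\to0.
\end{equation}

\begin{lemma}\label{le:minus}
Every $R[G]$-lattice $L$ on which $z$ acts as $-1$ is a direct sum of copies of $\Lambda=R[G]/(1+z)$, $L_1$ and $L_2$.
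\end{lemma}

\begin{proof}
Put $N=2^{n-2}$. The image $\zeta$ of $r$ in $\Lambda$ generates a discrete valuation ring $O=R[\zeta]$, with uniformizer $\pi=1-\zeta$ and $2O=\pi^NO$. Conjugation by $s$ induces an involution $\sigma$ of $O$, with fixed ring $O^+$. The element $\iota=\zeta^{N/2}$ satisfies $\iota^2=-1$ and $\sigma\iota=-\iota$. The element $\pi+\sigma\pi$ has valuation $2$: it equals $2-\zeta^{-1}(\zeta^2-1)$ in the semidihedral case, where $N\ge4$, and $\pi\cdot\sigma\pi$ otherwise. So $\theta=\pi/(\pi+\sigma\pi)$ has valuation $-1$, and $\theta+\sigma\theta=1$.

The socle of $\Lambda/2\Lambda=k[G/Z]$ is spanned by $\pi^{N-1}(1+s)$. Suppose that $(1+s)x\notin\pi L$ for some $x\in L$. Then the map $\Lambda\to L$ with $1\mapsto x$ is injective modulo $2$, hence split over $R$. Since $\Lambda$ is self-dual, dualizing shows that the map splits over $\Lambda$. After removing such summands, we may assume that $s$ acts trivially on $L/\pi L$.

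Put $\tau=s$ if $s^2=1$, and $\tau=(\omega+\omega^2\iota)s$ if $s^2=z$. In both cases $\tau$ is a $\sigma$-semilinear involution acting trivially on $L/\pi L$, and $\Lambda=O\oplus O\tau$. For $x\in L$, the element $y=x+\tau x$ lies in $L^\tau\cap\pi L$. Thus $x-\theta y\in L$. Since $\tau$ negates this element, $\iota(x-\theta y)\in L^\tau$. We conclude that
$$OL^\tau\subseteq L\subseteq\pi^{-1}OL^\tau .$$
By Galois descent $OL^\tau=O\otimes_{O^+}L^\tau$. The rings $O$ and $O^+$ have the same residue field, so we can choose an $O^+$-basis of $L^\tau$ adapted to the subspace $\pi L/\pi OL^\tau$ of $OL^\tau/\pi OL^\tau$. This writes $L$ as a sum of copies of $O$ and $\pi^{-1}O$, with $\tau$ acting as $\sigma$.

Both $L_1$ and $L_2$ have rank one over $O$, so it remains to check that they are not isomorphic. The group $W_1$ meets every conjugate of $W_2$ in the same subgroup $D\le\langle r\rangle$, of order $4$ in the quaternion case and $2$ otherwise. Every lattice over $R[D]/(1+z)$ is free. By Mackey's formula, $L_2$ is therefore free over the local ring $R[W_1]/(1+z)$. But $L_1$ has the $W_1$-summand $U_1$, whose rank is half the rank of this ring.
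\end{proof}

A \emph{short resolution} of a lattice $M$ is an exact sequence $0\to P_1\to P_0\to M\to0$ with $P_0$ and $P_1$ permutation lattices.

\begin{proposition}\label{prop:structure}
For every coflasque $R[G]$-lattice $C$ there is an exact sequence
$$0\to C'\to C\oplus R[G/Z]^{b}\to\bigoplus_{j\in\cQ}T_j^{b_j}\to0,\qquad b=\sum_{j\in\cQ}b_j,$$
in which $C'$ is coflasque and has a short resolution. In particular, if $G$ is dihedral then $C$ has a short resolution.
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that $0\to M'\to M\to M''\to0$ is exact, that $M'$ is coflasque, and that $M'$ and $M''$ have short resolutions $P'_\bullet$ and $P''_\bullet$. By (\ref{eq:ext}) the map $P_0''\to M''$ lifts to $M$. The kernel of $P_0'\oplus P_0''\to M$ is an extension of $P_1''$ by $P_1'$, which splits. So $M$ has a short resolution.

The lattice $C^Z$ is coflasque over $G/Z$, because inflation is injective on $H^1$. On $C/C^Z$ the element $z$ acts as $-1$. Apply these remarks first to a Klein $4$-group and any subgroup $Z$ of order $2$. There $C^Z$ is a permutation lattice. The quotient $C/C^Z$ is a lattice over a ring isomorphic to $R[\Z/2\Z]$, hence a sum of free modules over this ring and of characters. Each of these summands is the cokernel of an injection of permutation lattices. So coflasque lattices over the Klein $4$-group have short resolutions.

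In general $G/Z$ is dihedral, so by induction on $n$ the lattice $C^Z$ has a short resolution. By Lemma \ref{le:minus}, write $C/C^Z=L'\oplus L''$, where $L''=\bigoplus_{j\in\cQ}L_j^{b_j}$ and $L'$ is a sum of copies of $\Lambda$ and of the $L_j$ with $j\notin\cQ$. The lattice $L'$ has a short resolution, by the definition of its summands. Hence so does its preimage $C'\subseteq C$.

To show that $C'$ is coflasque, we must check that $C^H\to(L'')^H$ is onto for every $H$. If $z\in H$, the target is zero. Otherwise $H$ meets every conjugate of $W_j$ trivially for $j\in\cQ$. Then $L''$ is free over $R[H]$, and $C\to L''$ splits over $H$.

Finally, form the fibre product of $C$ and $\bigoplus T_j^{b_j}$ over $L''$, using (\ref{eq:T}). It is an extension of $\bigoplus T_j^{b_j}$ by $C'$. It is also an extension of $C$ by $R[G/Z]^b$, and this one splits by Lemma \ref{le:frobenius}.
\end{proof}

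\section{Counting the indecomposable coflasque lattices}\label{sec:count}

For $M\in\cE$, multiplication by $2$ factors through the projective object $\Ind_{\langle r\rangle}^GM$. Hence $\cT$ is $k$-linear. Let $\cA\subseteq\cT$ be the full subcategory of sums of lattices $R[G/H]$ with $H$ noncyclic. The group $Z$ acts trivially on these lattices.

For a permutation lattice $P=R[I]$, let $P(j)=k[I^{W_j}]$ be its Brauer quotient at $W_j$. A map $d$ of permutation lattices induces a map $d(j)$, obtained by reducing the corresponding submatrix modulo $2$. This is a functor, and it vanishes on the projective objects of $\cE$.

For $t\ge1$, the group $W_j$ has exactly two fixed points $x,x'$ on $G/H_{j,t}$, namely the two cosets in $H_{j,t-1}$. It has none on $G/H_{3-j,t}$. We give $R[G/H_{j,t}](j)$ the basis
$$v_{j,-t}=x,\qquad v_{j,t}=x+x',$$
and write $v_{j,0}$ for the basis vector of $R(j)$. In these bases the morphisms of $\cA$ become triangular.

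\begin{lemma}\label{le:triangular}
The functor $P\mapsto P(1)\oplus P(2)$ is faithful on $\cA$. It identifies the endomorphism algebra of $R\oplus\bigoplus_{j,t}R[G/H_{j,t}]$ with the span of the projections onto the summands and the matrix units $v_{j,t}\mapsto v_{j,t'}$, where $-\ell_j\le t<t'\le\ell_j$.
\end{lemma}

\begin{proof}
The $G$-maps $R[I]\to R[I']$ have a basis given by the characteristic matrices of the orbits on $I\times I'$. The map given by an orbit factors through the permutation lattice on that orbit, so it vanishes in $\cT$ if the stabilizers are cyclic. Every other orbit contains a point fixed by $W_1$ or $W_2$. These orbits therefore induce linearly independent maps, which proves faithfulness.

Between $G/H_{1,t}$ and $G/H_{2,t'}$, with $t,t'\ge1$, there are no such orbits. For $G/H_{j,t}\times G/H_{j,t'}$ with $t,t'\ge1$, the four $W_j$-fixed points lie in two orbits, two in each. If $t=t'$, these orbits give the identity and the interchange of $x$ and $x'$. If $t>t'$, an element of $H_{j,t-1}$ interchanges the two fixed points of the first factor and fixes those of the second. We then obtain exactly the linear maps that kill $v_{j,t}$. By transposition, for $t<t'$ we obtain exactly the maps with image in $kv_{j,t'}$. Finally, the maps to and from $R$ are spanned by $v_{j,-t}\mapsto v_{j,0}$ and $v_{j,0}\mapsto v_{j,t}$, and $\End_\cT(R)=k$.
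\end{proof}

For $j\in\cQ$, the ways of attaching $T_j$ to a lattice are recorded by the homological functor
$$\Phi_j=\Ext^1_{R[G]}(T_j,-)=\Hom_\cT(\Sigma^{-1}T_j,-).$$
Part (b) of the next lemma is the key point of the paper. It supplies enough automorphisms to remove all parameters from the attaching maps.

\begin{lemma}\label{le:key}
Let $P,P'\in\cA$.
\begin{enumerate}
\item[(a)] For $j\in\cQ$ there are isomorphisms $\Phi_j(P)\simeq P(j)\simeq\Phi_j(\Sigma P)$, natural in $P$.
\item[(b)] The map $\Hom_\cT(\Sigma P,P')\to\prod_{j\in\cQ}\Hom_k(\Phi_j(\Sigma P),\Phi_j(P'))$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\in\cQ$, and write $W=W_j$, $V=W/Z$ and $U'=U'_j$. The module $U'/2U'$ is a two-dimensional quotient of $k[V]$. It is therefore $k[V]/(u)$ for some $u$ in the radical but not in its square. We have $u^2=0$, and repeated multiplication by $u$ gives a free resolution of $k[V]/(u)$.

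Let $M$ be a lattice with trivial $Z$-action, and let $h(M)=\ker u/\im u$, computed on $M/2M$. The element $z$ acts as $-1$ on $B=\Hom_R(U',M)$. So $H^0(Z,B)=H^2(Z,B)=0$ and $H^1(Z,B)=B/2B$. Shapiro's lemma and the Hochschild--Serre spectral sequence give natural isomorphisms
$$\Phi_j(M)=\Ext^2_{R[W]}(U',M)=H^2(W,B)\simeq\Ext^1_{k[V]}(U'/2U',M/2M)=h(M).$$

Let $D_1,D_2,D_3$ be the subgroups of order $4$ in $W$. On $k[W/D_i]$, the element $u$ sends each coset to $\lambda_i$ times the sum of the two cosets, for some $\lambda_i\in k$. We have $\lambda_1+\lambda_2+\lambda_3=0$, since this relation holds for the elements $1+w$ which span the radical. A generator of $D_i$ makes $U'$ a free $R[\sqrt{-1}]$-module, and so acts nontrivially on $U'/2U'$. Thus $k[W/D_i]$ is not a quotient of $k[V]/(u)$, which means $\lambda_i\ne0$. It follows that
$$\{\lambda_1,\lambda_2,\lambda_3\}=\{1,\omega,\omega^2\}.$$
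In particular, $h$ vanishes on permutation $V$-lattices without fixed basis elements, and $h(P)=P(j)$.

Put $\Xi_0=\Xi^Z$ and $\Theta=R[\Xi_0]/R$. The projection $\Sigma P\to P\otimes\Theta$ has kernel $P\otimes R[\Xi\setminus\Xi_0]$, which is free over $R[W]$. Hence $\Phi_j(\Sigma P)\simeq h(P\otimes\Theta)$. Since $h(P\otimes R[\Xi_0])=0$, the connecting map $h(P\otimes\Theta)\to h(P)$ is an isomorphism. This proves (a).

We make the last isomorphism explicit. Choose $\gamma\in k[\Xi_0]$ with $u\gamma=\sum_{y\in\Xi_0}y$. If $P=R[I]$, then $x\in I^W$ corresponds to the class of $x\otimes\gamma$. On each $W$-orbit with stabilizer $D_i$, the coefficients of $\gamma$ add up to $\lambda_i^{-1}$.

We turn to (b). The normalizer of $W$ is $W\cup gW$, where $g=r^{2^{n-4}}$. Conjugation by $g$ fixes one of the $D_i$ and interchanges the other two; write $gD_ig^{-1}=D_{g(i)}$. After rescaling and reordering coordinates, the vectors $(1,1,1)$, $(\lambda_i^{-1})_i$ and $(\lambda_{g(i)}^{-1})_i$ become $(1,1,1)$, $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$. These are independent over $k$. So we can find $c_1,c_2,c_3\in R$ with
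$$\sum c_i=0,\qquad\sum c_i\lambda_i^{-1}\equiv1,\qquad\sum c_i\lambda_{g(i)}^{-1}\equiv0\pmod2.$$
For each $i$ choose a $W$-orbit in $\Xi_0$ with stabilizer $D_i$. Let $\chi:R[\Xi_0]\to R$ take the value $c_i$ on both points of that orbit, and $0$ on all remaining points. Then $\chi$ is $W$-linear and factors through $\Theta$. Modulo $2$ we have $\chi(\gamma)=1$ and $\chi(g^{-1}\gamma)=0$.

Write $P'=R[I']$, and fix $x\in I^W$ and $x'\in(I')^W$. Let $\varepsilon:P\to P'$ be the matrix unit $x\mapsto x'$, which is $W$-linear. Put $\varphi=\varepsilon\otimes\chi$ and
$$f=\sum_{a\in G/W}a\varphi a^{-1}:\ P\otimes\Theta\to P'.$$
For $l\in\cQ$, group the terms of this sum into $W_l$-orbits. An orbit of size greater than one contributes a transfer from a proper subgroup $D\supseteq Z$ of $W_l$. This factors through $\Ind_D^{W_l}P'$, on which the functor $h$ attached to $W_l$ vanishes. If $l\ne j$ there are no other orbits, so $\Phi_l(f)=0$. If $l=j$, we get
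$$\Phi_j(f)=h(\varphi)+h(g\varphi g^{-1}).$$
By the choice of $\chi$, the first term is the matrix unit $x\mapsto x'$ and the second is zero. As $j$, $x$ and $x'$ vary, the composites $\Sigma P\to P\otimes\Theta\to P'$ therefore span the product in (b).
\end{proof}

\begin{definition*}
A \emph{marked morphism} is a morphism $d:P_1\to P_0$ in $\cA$, together with subspaces $E_j^0\subseteq\coker d(j)$ and $E_j^1\subseteq\ker d(j)$ for each $j\in\cQ$. Isomorphisms and direct sums are defined in the evident way.
\end{definition*}

\begin{lemma}\label{le:marked}
One can attach to each marked morphism $\mathbf d$ an isomorphism class $M(\mathbf d)$ in $\cT$, compatibly with isomorphisms and direct sums, so that every coflasque lattice is isomorphic in $\cT$ to the sum of some $M(\mathbf d)$ and copies of the $T_j$. If $d$ is an isomorphism then $M(\mathbf d)=0$.
\end{lemma}

\begin{proof}
Complete $d$ to a triangle $P_1\to P_0\xrightarrow{\alpha}C'\xrightarrow{\beta}\Sigma P_1$. By Lemma \ref{le:key}(a) there are exact sequences
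$$0\to\coker d(j)\to\Phi_j(C')\to\ker d(j)\to0\qquad(j\in\cQ).$$
Choose subspaces $E_j\subseteq\Phi_j(C')$ which meet $\coker d(j)$ in $E_j^0$ and have image $E_j^1$. Bases of the $E_j$ define a map $\bigoplus_j\Sigma^{-1}T_j^{\dim E_j}\to C'$. Let $M(\mathbf d)$ be its cone. A change of bases is an automorphism of the source, so it does not affect the cone.

Suppose that $(E_j')$ is another choice of subspaces. Comparing sections $E_j^1\to E_j$ and $E_j^1\to E_j'$ gives linear maps $\psi_j:\ker d(j)\to\coker d(j)$ such that the automorphism $1+\psi_j$ of $\Phi_j(C')$ carries $E_j$ onto $E_j'$. Extend and lift $\psi_j$ to a linear map $\Phi_j(\Sigma P_1)\to\Phi_j(P_0)$. By Lemma \ref{le:key}(b), one morphism $f:\Sigma P_1\to P_0$ induces all of these maps. Since $\beta\alpha=0$, the map $1+\alpha f\beta$ is an automorphism of $C'$. It carries each $E_j$ onto $E_j'$, so $M(\mathbf d)$ does not depend on the choice.

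An isomorphism of marked morphisms extends to an isomorphism of triangles, and all choices can be made compatibly with direct sums. This gives the stated compatibilities. If $d$ is an isomorphism, then $C'=0$ and $M(\mathbf d)=0$.

Now let $C$ be coflasque. By Proposition \ref{prop:structure} it is the cone of a map $\bigoplus_j\Sigma^{-1}T_j^{b_j}\to C'$. Dropping projective summands from a short resolution shows that $C'$ is the cone of a morphism $d$ of $\cA$. The map to $C'$ amounts to $b_j$ vectors of $\Phi_j(C')$ for each $j$. After acting by $\mathrm{GL}_{b_j}(k)$, these are a basis of some subspace $E_j$ followed by zeros. Each zero contributes a summand $T_j$, and what remains has the form $M(\mathbf d)$.
\end{proof}

We can now count, by absorbing the markings into a slightly larger algebra.

\begin{theorem}\label{th:count}
Let $e=|\cQ|$. There are at most $4^{n-1}+n-2e$ indecomposable coflasque $R[G]$-lattices.
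\end{theorem}

\begin{proof}
For each $j\in\cQ$ adjoin two new vectors $v_{j,\pm(n-2)}$. We then have two \emph{chains} of vectors $v_{j,t}$, for $j=1,2$, each indexed by $|t|\le n-2$. Partition them into $2n-3+e$ \emph{blocks}: the pair $\{v_{1,0},v_{2,0}\}$, the pairs $\{v_{j,-t},v_{j,t}\}$ for $1\le t\le\ell_j$, and the singletons $B_j^\pm=\{v_{j,\pm(n-2)}\}$ for $j\in\cQ$. Let $\Gamma$ be the algebra spanned by the projections onto the blocks and the matrix units $v_{j,t}\mapsto v_{j,t'}$ with $t<t'$.

The blocks correspond to the indecomposable projective right $\Gamma$-modules. Lemma \ref{le:triangular} identifies $\cA$ with the category of sums of two-element blocks. For $P\in\cA$ we have
\begin{equation}\label{eq:B}
\begin{gathered}
\Hom(B_j^-,P)=P(j),\qquad\Hom(P,B_j^+)=P(j)^*,\\
\Hom(P,B_j^-)=0=\Hom(B_j^+,P).
\end{gathered}
\end{equation}

Consider a morphism $\delta:P_1\oplus B^-\to P_0\oplus B^+$, where $P_0,P_1\in\cA$ and $B^\pm$ is a sum of copies of the $B_j^\pm$. It determines a marked morphism as follows. The map $d$ is the component $P_1\to P_0$, the space $E_j^0$ is the image of $B^-(j)$ in $\coker d(j)$, and $E_j^1=P_1(j)\cap\ker\delta(j)$. By the first line of (\ref{eq:B}), every marked morphism arises in this way. By the second line, isomorphisms preserve the subobject $P_1$ and the quotient $P_0$, so isomorphic $\delta$ give isomorphic marked morphisms. The construction respects direct sums, and summands of $\delta$ have the same shape as $\delta$. It therefore suffices to count indecomposable morphisms between projective $\Gamma$-modules.

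The quiver of $\Gamma$ has the blocks as vertices and the steps $v_{j,t}\mapsto v_{j,t+1}$ as arrows. Its relations are the paths of length two that are not consecutive steps in one chain. Thus $\Gamma$ is a string algebra. Recall that a string is a reduced walk along arrows and inverse arrows which avoids the relations. By \cite[Section 3]{BR}, if a string algebra has only finitely many strings, then its indecomposable modules correspond to the strings up to inversion.

A string of positive length consists of runs taken alternately forward and backward along a chain. At a turning point it must pass to the other member of the block, since otherwise it would retrace an arrow. This replaces the index $t$ by $-t$. Record $t$ during forward runs and $-t$ during backward runs. The recorded number is unchanged at turning points and increases by one at every step. Hence the string is determined by the chain and direction of its first step, together with the set of numbers recorded at its ends and turning points. This set has at least two elements, chosen from $2n-3$. No such string equals its inverse, so up to inversion there are at most
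$$\tfrac12\cdot4\,\bigl(2^{2n-3}-1-(2n-3)\bigr)=4^{n-1}-4n+4$$
strings of positive length. There are also $2n-3+e$ strings of length zero.

An indecomposable morphism between projectives is an isomorphism, a map from a block to $0$, or the minimal presentation of an indecomposable module. So the number that are not isomorphisms is at most
$$4^{n-1}-4n+4+2(2n-3+e)=4^{n-1}-2+2e.$$
Among them are the $5e$ morphisms $B_j^\pm\to0$, $0\to B_j^\pm$ and $B_j^-\to B_j^+$. These involve no nonzero object of $\cA$ and may be discarded.

By Lemma \ref{le:marked}, every coflasque lattice is therefore isomorphic in $\cT$ to a sum of objects from a fixed list, consisting of at most $4^{n-1}-2-3e$ objects $M(\mathbf d)$ and the $e$ objects $T_j$. An indecomposable coflasque lattice that is not projective in $\cE$ must be isomorphic in $\cT$ to a member of this list. Adding the $n+2$ indecomposable projective objects gives the bound.
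\end{proof}

\begin{corollary}\label{cor:finite}
Let $G$ be any finite group whose Sylow $p$-subgroups are cyclic, dihedral, semidihedral or generalized quaternion. Then there are finitely many indecomposable coflasque $\Z_p[G]$-lattices. For the groups of Theorem \ref{th:count}, the same bound holds over $\Z_2$.
\end{corollary}

\begin{proof}
If $C$ is a coflasque $\Z_2[G]$-lattice, then $R\otimes C$ is coflasque, and it is isomorphic to $C^2$ over $\Z_2[G]$. So nonisomorphic indecomposables have no common summand after extension to $R$, and the bound descends.

Finiteness passes to subgroups, since a lattice is a summand of the restriction of its induction. This covers the Klein $4$-group and $Q_8$, while Proposition \ref{prop:cyclic} covers cyclic $p$-groups. Finally, finiteness passes from a Sylow $p$-subgroup $G_p$ to $G$, since every $\Z_p[G]$-lattice $C$ is a summand of $\Ind_{G_p}^GC$.
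\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $G$ and $p$ be as in Theorem \ref{th:main}, and let $C_1,\dots,C_\nu$ be the lattices given by Corollary \ref{cor:finite}. Fix $m$, and write $\overline M=M/p^mM$. Since $K^\times$ usually has infinite rank and contains torsion, two more lemmas are needed.

\begin{lemma}\label{le:large}
If $M$ is a coflasque $\Z_p[G]$-module, not necessarily finitely generated, then $\overline M$ is a direct sum of copies of the $\overline{C_i}$.
\end{lemma}

\begin{proof}
A finitely generated submodule $M_0\subseteq M$ is a lattice. By Lemma \ref{le:hull} it embeds in a coflasque lattice with permutation quotient, and by (\ref{eq:ext}) the inclusion $M_0\to M$ extends to that lattice. So every map from a finitely presented module to $M$ factors through a coflasque lattice. By Lenzing's criterion \cite[Proposition 2.1]{Lenzing}, this property means that $M$ is a filtered colimit of coflasque lattices.

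Put $C=\bigoplus C_i$ and $E=\End_{\Z_p[G]}(C)$. For a coflasque lattice $M'$, the $E$-module $\Hom(C,M')$ is projective and $\Hom(C,M')\otimes_EC\simeq M'$. Passing to the colimit, we find that $N=\Hom(C,M)$ is flat and $N\otimes_EC\simeq M$. Now $\overline N$ is flat over the finite ring $\overline E$. It is therefore projective, and a direct sum of the indecomposable projectives $\overline{\Hom(C,C_i)}$; see \cite[27.11 and 28.4]{AF}. Tensoring with $C$ gives the claim.
\end{proof}

\begin{lemma}\label{le:split}
Let $Y$ be a direct sum of copies of the $\overline{C_i}$, and let $\xi\in\Ext^q_{\Z_p[G]}(Y,N)$. Suppose that each abelian group $\Ext^q_{\Z_p[G]}(\overline{C_i},N)$ is generated by $t$ elements. Then $Y=Y'\oplus Y''$, where both terms are sums of copies of the $\overline{C_i}$, the first has at most $t\nu$ summands, and $\xi$ vanishes on $Y''$.
\end{lemma}

\begin{proof}
The components of $\xi$ on the copies of $\overline{C_i}$ lie in a finite abelian $p$-group of rank at most $t$. So at most $t$ of them generate all the others. Subtract from the inclusion of each remaining copy the corresponding integral combination of these chosen inclusions. This gives a new decomposition of $Y$ in which the remaining components are zero.
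\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The statements about $\nu$ are Corollary \ref{cor:finite}. Below, ``bounded'' means bounded in terms of $G$ and $p$ alone.

Let $A=K^\times\otimes\Z_p$. Its torsion submodule $\mu$ is the group of $p$-power roots of unity in $K$. By Hilbert 90 and flatness, $H^1(H,A)=0$ for all $H\le G$. So $H^1(H,A/\mu)$ embeds in $H^2(H,\mu)$. The latter group is a subquotient of $\mu^{|H|^2}$ killed by $|H|$, and hence is generated by $|H|^2$ elements. Lemma \ref{le:hull} now gives an exact sequence $0\to A/\mu\to M\to P\to0$, with $M$ coflasque and $P$ a lattice of bounded rank. Since $P$ and $A/\mu$ are torsion-free, we obtain exact sequences
$$0\to\overline{A/\mu}\to\overline M\to\overline P\to0,\qquad 0\to\overline\mu\to J_m(K)\to\overline{A/\mu}\to0.$$

By Lemma \ref{le:large}, $\overline M$ is a sum of copies of the $\overline{C_i}$. The groups $\Hom(\overline{C_i},\overline P)$ have a bounded number of generators. Applying Lemma \ref{le:split} with $q=0$ to the map $\overline M\to\overline P$, we get $\overline{A/\mu}=X_0\oplus Y$. Here $X_0$ has a bounded number of generators, and $Y$ is a sum of copies of the $\overline{C_i}$.

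If $C_i$ has rank $\rho$, then $\overline{C_i}$ is a quotient of $\Z_p[G]^\rho$ by a lattice of rank $|G|\rho$. Since $\overline\mu$ is cyclic, $\Ext^1(\overline{C_i},\overline\mu)$ is generated by $|G|\rho$ elements. Apply Lemma \ref{le:split} with $q=1$ to the restriction of the second sequence to $Y$. We get $Y=Y'\oplus Y''$, where $Y'$ has a bounded number of generators and the sequence splits over $Y''$. Then $J_m(K)\simeq X\oplus Y''$, where $X$ is the preimage of $X_0\oplus Y'$.
\end{proof}

\section{Some realizability results}\label{sec:realize}

We first show that every coflasque lattice occurs in a field. The construction is the classical one from the theory of function fields of tori \cite{EM1,CTS}.

\begin{proposition}\label{prop:realize}
Let $G$ be any finite group and $C$ a coflasque $\Z_p[G]$-lattice. There is a Galois extension $K/F$ with group $G$, in any prescribed characteristic, such that $C/p^mC$ is a summand of $J_m(K)$ for all $m$.
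\end{proposition}

\begin{proof}
Choose a lattice $C'$ such that $C\oplus C'$ is a full lattice in $\mathbb Q_p[G]^t$ for some $t$. Its intersection $M_0$ with $\Z[1/p][G]^t$ is a $\Z[G]$-lattice with $M_0\otimes\Z_p=C\oplus C'$. Embed $M_0$ in a coflasque $\Z[G]$-lattice $M$ by Lemma \ref{le:hull}. By (\ref{eq:ext}) the projection onto $C$ extends to $M\otimes\Z_p$, so $C$ is a summand of $M\otimes\Z_p$.

Let $K_0$ be a field of the given characteristic on which $G$ acts faithfully. Let $K$ be the fraction field of the group ring $K_0[M]$, and put $F=K^G$. The ring $K_0[M]$ is factorial with unit group $K_0^\times\oplus M$, so $K^\times/(K_0^\times\oplus M)$ is a permutation module. Since $H^1(H,K_0^\times\oplus M)=0$ for all $H$, this extension splits. Hence $M$ is a summand of $K^\times$.
\end{proof}

It remains to produce many coflasque lattices for the groups excluded from Theorem \ref{th:main}.

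\begin{proposition}\label{prop:wild}
If condition (1) of Theorem \ref{th:criterion} fails, then the modules $C/pC$, for $C$ a coflasque $\Z_p[G]$-lattice, have infinitely many nonisomorphic indecomposable summands.
\end{proposition}

\begin{proof}
A nonabelian $2$-group whose abelianization has order $4$ is dihedral, semidihedral or generalized quaternion, by Taussky's theorem \cite[III.11.9]{Huppert}. So a Sylow $p$-subgroup of $G$ has a quotient $(\Z/2\Z)^3$ or $\Z/4\Z\oplus\Z/2\Z$ if $p=2$, and a quotient $(\Z/p\Z)^2$ if $p$ is odd. Inflation and induction preserve coflasque lattices, and a module is a summand of the restriction of its induction. We may therefore assume that $G$ is one of these three groups.

\emph{Case 1: $G=(\Z/2\Z)^3$.} Let $H_1,\dots,H_7$ be the subgroups of index $2$. Let $A$ be a finite $\F_2$-space with subspaces $A_1,\dots,A_7$. Put $P_0=\Z_2^{\dim A}$ and $P_1=\bigoplus_i\Z_2[G/H_i]^{\dim A_i}$. Map both basis elements of the $l$th copy of $\Z_2[G/H_i]$ to one lift of the $l$th basis vector of $A_i$. Together with the diagonal map, this defines an exact sequence
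$$0\to P_1\to P_0\oplus(P_1\otimes\Z_2[\Xi])\to C\to0$$
which splits over all cyclic subgroups. Hence $H^1(H,C)$ consists of classes in $H^2(H,P_1)$ that vanish on all cyclic subgroups. By Shapiro's lemma, $H^2(H,P_1)$ is a sum of character groups of subgroups of $H$, so such classes are zero. Thus $C$ is a coflasque lattice.

For a module $N$, let $N\langle H\rangle$ be the quotient of $N^H/2N^H$ by the transfers from cyclic subgroups of $H$. Since $C$ and $P_1$ are coflasque,
$$(C/2C)\langle H\rangle=C\langle H\rangle=\coker\bigl(P_1\langle H\rangle\to P_0\langle H\rangle\bigr).$$
This is $A$ for $H=G$, and $A/A_i$ for $H=H_i$. Consider the additive functor sending $N$ to $N\langle G\rangle$ together with the kernels of the seven restriction maps to the $N\langle H_i\rangle$. It takes $C/2C$ to the arbitrary system $(A;A_1,\dots,A_7)$. There are infinitely many indecomposable systems of four or more subspaces, and the claim follows.

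\emph{Case 2: $G$ has rank two.} Let $a,b\in H^2(G,\Z_p)$ correspond to faithful characters of the two cyclic factors. Put $\Delta=a^pb-ab^p$ and $\cH(H,N)=H^*(H,N)[\Delta^{-1}]$. On a cyclic subgroup $\Delta$ becomes divisible by $p$, hence nilpotent, so $\cH$ vanishes there. Every subgroup of $G$ has a cyclic subgroup of index at most $p$. Therefore $p$ kills every $\cH(H,N)$, making it a module over the domain $S=\F_p[a,b,\Delta^{-1}]$. For a lattice $N$ it follows that $\cH(H,N)$ embeds in $\cH(H,N/pN)$.

If $H$ is noncyclic, the K\"unneth formula shows that the even part of $\cH(H,\Z_p)$ is $S$, and that $H^*(H,\F_p)$ is free over $\F_p[a,b]$. In particular $\cH(H,\Z_p)$ is torsion-free over $S$. We claim that
\begin{equation}\label{eq:odd}
\cores_H^G(\alpha\beta)=0\quad\text{for all $\alpha,\beta\in\cH(H,\Z_p)$ of odd degree.}
\end{equation}
If $H\ne G$, then $\alpha\beta$ is restricted from $G$, so its corestriction is a multiple of $p$. If $H=G$, it suffices to show that odd classes have square zero, because $S$ is a domain. For $p$ odd this is graded commutativity. For $p=2$ we have $H^*(G,\F_2)=\F_2[a,x,y]/(x^2)$, with $x,y$ of degree one and $b=y^2$. An odd class $xf_1+yf_2$, with $f_i\in\F_2[a,b]$, has Bockstein $bf_2$. So an odd integral class reduces to a multiple of $x$, which proves (\ref{eq:odd}).

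Let $f\in\Z_p[a,b]$ be homogeneous of degree $d\ge2$ and irreducible modulo $p$. Following Carlson's construction of modules from cohomology classes, represent $f$ by an extension
$$0\to\Z_p\to M\to\Omega^{2d-1}\Z_p\to0,$$
where $\Omega$ denotes the syzygy. The connecting maps are multiplication by $\pm f$, so $\cH(H,M)=\cH(H,\Z_p)/(f)$ for every $H$.

Take $0\to M\to C\to P\to0$ as in Lemma \ref{le:hull}. On a summand $\Z_p[G/H]$ of $P$, with extension class $\eta\in H^1(H,M)$, the connecting map $\cH(H,\Z_p)\to\cH(G,M)$ is $\alpha\mapsto\pm\cores_H^G(\eta\alpha)$. After inverting $\Delta$, the class $\eta$ comes from an odd element of $\cH(H,\Z_p)$. By (\ref{eq:odd}), the connecting map therefore has zero image in even degrees. We obtain embeddings
$$S/(f)\hookrightarrow\cH(G,C)\hookrightarrow\cH(G,C/pC).$$
So $(f)$ is an associated prime of $\cH(G,N)$ for some indecomposable summand $N$ of $C/pC$. For each finite $N$, the $S$-module $\cH(G,N)$ is finitely generated and has only finitely many associated primes. Since there are infinitely many primes $(f)$, there are infinitely many $N$.
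\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
We use Azumaya's theorem \cite[12.6]{AF}: in a direct sum of modules with local endomorphism rings, every nonzero summand has a summand isomorphic to one of the terms.

Assume (1). By Theorem \ref{th:main}, $J_m(K)$ is a direct sum of modules whose orders are bounded independently of $K$. This gives (3), and with Azumaya's theorem it gives (2).

Assume that (1) fails. By Propositions \ref{prop:realize} and \ref{prop:wild}, the reductions modulo $p$ of the finite summands of the modules $J_m(K)$ have infinitely many indecomposable summands. So (2) fails.

For (3), choose pairwise nonisomorphic finite indecomposable modules $N_1,N_2,\dots$ and extensions $K_t/F_t$ with group $G$ such that $N_t$ is a summand of $J_1(K_t)$. Let $K/F$ and $N$ be their ultraproducts with respect to a nonprincipal ultrafilter. Then $K/F$ is Galois with group $G$, and $J_1(K)$ is the ultraproduct of the $J_1(K_t)$. So $N$ is a nonzero summand of $J_1(K)$.

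If $J_m(K)$ were a direct sum of finite modules, then $J_1(K)$ would be too, and $N$ would have a finite indecomposable summand $N'$. The inclusion $N'\to N$ is represented by homomorphisms $N'\to N_t$, of which at most one is a split injection. All the others factor through the left almost split map $N'\to N''$ of \cite[Chapter V]{ARS}. Hence $N'\to N$ factors through it as well. This is impossible, because $N'\to N$ is a split injection and $N'\to N''$ is not. So (3) fails.
\end{proof}

\end{document}
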